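\documentclass[12pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\DDB}{\underline{\Omega}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\title{Bass' question in characteristic zero}
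\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We answer Bass' question for $K_1$ in the negative: for every $r \geq 1$, there is a finitely generated commutative $\bQ$-algebra $R$ with $K_1(R)=K_1(R[t_1,\ldots,t_r]) \neq K_1(R[t_1,\ldots,t_{r+1}])$. The same holds for $K_n$ with $n \leq 0$. We also show that for isolated hypersurface singularities over a number field the answer is positive in every degree $n \geq 1$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The algebraic $K$-groups of a regular ring do not change when polynomial variables are adjoined. For a singular ring they usually do, and the difference is recorded by the groups $NK_n$, defined by
\[
K_n(R[t]) = K_n(R) \oplus NK_n(R).
\]
A ring $R$ is called \emph{$K_n$-regular} if $K_n(R) = K_n(R[t_1,\ldots,t_r])$ for all $r$. For the Picard group, Traverso \cite{Tra70} showed that invariance in one variable implies invariance in any number of variables. Bass \cite[Question (VI)$_n$]{Bas73} asked whether $K$-theory behaves in the same way:
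\[
\text{does } K_n(R) = K_n(R[t]) \text{ imply } K_n(R) = K_n(R[t_1,t_2])\,?
\]

In characteristic zero, Corti\~nas, Haesemeyer, Walker, and Weibel expressed $NK_n$ in terms of Hochschild homology and Du Bois complexes \cite{CHWW10}. They deduced that the answer is positive for algebras essentially of finite type over a field of infinite transcendence degree over $\bQ$. They also showed that it is negative for $n=0$ and the isolated surface singularity $z^2+y^3+x^{10}+x^7y=0$ over $\bQ$ (see \cite{CHWW11}). More recently, $K$-groups of cones over singular varieties were studied in \cite{PS24}, and $K$-regularity was related to higher Du Bois singularities in \cite{She25}.

To our knowledge, two issues have remained open for finitely generated commutative $\bQ$-algebras: whether the implication can fail in a positive degree, and whether some fixed number of variables always suffices to test $K_n$-regularity. Our main theorem settles both.

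\begin{theorem} \label{thm:main}
For all integers $n \leq 1$ and $r \geq 1$, there is a reduced standard graded $\bQ$-algebra $R$ such that the natural map $K_n(R) \to K_n(R[t_1,\ldots,t_j])$ is an isomorphism for $j=r$, but not for $j=r+1$. When $n=r=1$, one can take
\[
R = \bQ[x,y,z,w]/\big(xw-yz,\ xw(x-y-z+w)\big).
\]
\end{theorem}
\noindent For $n=1$, this means that every matrix of determinant one over $R[t_1,\ldots,t_r]$ is stably a product of elementary matrices, and that this fails after one more variable is added (see Remark \ref{rem:matrices}).

The rings in Theorem \ref{thm:main} are not domains. However, the implication for $K_1$ also fails for a mildly singular hypersurface, the cone over the Segre cubic.

\begin{theorem} \label{thm:segre}
The ring
\[
R = \bQ[x_1,\ldots,x_6]/(x_1+\cdots+x_6,\ x_1^3+\cdots+x_6^3)
\]
is a normal domain with rational singularities, and
\[
K_1(R) = K_1(R[t]) \neq K_1(R[t_1,t_2]).
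\]
\end{theorem}

We then consider isolated hypersurface singularities, the class to which the example of \cite{CHWW11} belongs. The singular locus in Theorem \ref{thm:segre} consists of ten lines, and the next result shows that it could not have been finite.

\begin{theorem} \label{thm:isolated}
Let $R$ be a finitely generated algebra over an algebraic extension of $\bQ$. Assume that all the singular points of $\Spec R$ are isolated hypersurface singularities.
\begin{enumerate}
\item If $NK_n(R)=0$ for a single $n \geq 2$, then $R$ is regular.
\item We have $NK_1(R)=0$ if and only if every singular point is an ordinary double point of odd dimension. In this case, $R$ is $K_1$-regular.
\end{enumerate}
\end{theorem}
\noindent Thus, for such rings, Bass' question has a positive answer for every $n \geq 1$, and this range is optimal by \cite{CHWW11}. Assertion (1) should be compared with Vorst's conjecture, proved in characteristic zero in \cite{CHW08} and sharpened for local complete intersections in \cite{She25}; there, invariance in arbitrarily many variables is assumed. We do not decide Bass' question in degrees $n \geq 2$ for general finitely generated algebras (cf.\ Remark \ref{rem:K2}).

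\section{Preliminaries}

We use the following conventions and standard facts.
\begin{enumerate}
\setlength\itemsep{0.3em}
\item Rings are commutative. A \emph{variety} is a reduced separated scheme of finite type over a field of characteristic zero; it may be reducible.
\item We write $\DDB^p_X$ for the $p$-th Du Bois complex of $X_{\rm red}$ (see \cite{GNPP88}). Its cohomology is the cdh-cohomology of $\Omega^p$, and the sheaf $\cH^0(\DDB^p_X)$ is torsion-free (see \cite{HJ14}). Its formation commutes with \'etale maps and with extensions of the ground field. If $Z$ is projective and $L$ is ample, then $H^q(Z,\DDB^p_Z \otimes L)=0$ for $p+q>\dim Z$.
\item For a closed subvariety $B \subseteq A$, we let $\DDB^p_{A,B}$ be the cocone of $\DDB^p_A \to \DDB^p_B$. If $A$ and $W$ are closed subvarieties of a variety, then
\[
\DDB^p_{A \cup W,\, W} \cong \DDB^p_{A,\, A \cap W}.
\]
\item We have the K\"unneth formula
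\[
\DDB^p_{A \times A',\, A \times B' \cup B \times A'} \cong \bigoplus_{i+j=p} \DDB^i_{A,B} \boxtimes \DDB^j_{A',B'}.
\]
For $B=B'=\emptyset$, it follows from the smooth case by taking hyperresolutions. The general case then follows from (3).
\end{enumerate}

\subsection{The groups $NK_n$}
Let $R$ be a finitely generated algebra over an algebraic extension $k$ of $\bQ$, and let $X=\Spec R$. Differential forms and Hochschild homology of $R$ are the same over $k$ and over $\bQ$. Set $T_n(R) := \bigoplus_{p \geq 0} T^p_n(R)$, where
\[
T^p_n(R) := \begin{cases}
H^{p-n}(X,\DDB^p_X) & \text{ if } p>n,\\
\coker\big(\Omega^p_R \to H^0(X,\DDB^p_X)\big) & \text{ if } p=n,\\
\ker\big(\Omega^p_R \to H^0(X,\DDB^p_X)\big) & \text{ if } p=n-1,\\
HH^{(p)}_{n-1}(R) & \text{ if } p<n-1.
\end{cases}
\]
Here $HH^{(p)}_j(R)=H_{j-p}(\bigwedge^p L_{R/k})$, with $L_{R/k}$ the cotangent complex. The next theorem is our only input from $K$-theory.

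\begin{theorem}[{\cite[Theorem 0.1 and Corollary 4.2]{CHWW10}}] \label{thm:CHWW}
For $R$ as above, we have $NK_n(R) \cong T_n(R) \otimes_\bQ t\bQ[t]$. Moreover, for every $\bQ$-algebra $A$,
\[
NK_n(A[t]) \cong \big(NK_n(A) \otimes_\bQ \bQ[t]\big) \oplus \big(NK_{n-1}(A) \otimes_\bQ \Omega^1_{\bQ[t]}\big).
\]
\end{theorem}

\begin{corollary} \label{cor:variables}
The map $K_n(R) \to K_n(R[t_1,\ldots,t_r])$ is an isomorphism if and only if $T_j(R)=0$ for $n-r<j \leq n$.
\end{corollary}
\begin{proof}
This map is split injective, with cokernel $\bigoplus_{0 \leq i<r} NK_n(R[t_1,\ldots,t_i])$. By Theorem \ref{thm:CHWW} and induction, the $i$-th summand vanishes exactly when $T_j(R)=0$ for $n-i \leq j \leq n$.
\end{proof}

\subsection{Cones}
Let $Z \subseteq \bP^M$ be a nonempty projective variety, let $R$ be its homogeneous coordinate ring, and let $X=\Spec R$. The following formula is due to \cite{CHWW13} for smooth $Z$ and to \cite{PS24} in general. We recall the proof, as we need the maps involved.

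\begin{lemma} \label{lem:cone}
For $(p,q) \neq (0,0)$, we have
\[
H^q(X,\DDB^p_X) \cong \bigoplus_{m \geq 1} \Big( H^q\big(Z,\DDB^p_Z(m)\big) \oplus H^q\big(Z,\DDB^{p-1}_Z(m)\big) \Big).
\]
For $p=q=0$, the same holds after adding the constants to the right-hand side.
\end{lemma}
\begin{proof}
The blow-up of the vertex is $\widetilde X = \Spec_Z \bigoplus_{m \geq 0} \cO_Z(m)$, with exceptional locus $Z$. Suppose first that $Z$ is smooth, and decompose the forms on $\widetilde X$ according to their weight along the fibres. Those of weight zero are pulled back from $Z$. In weight $m \geq 1$, contraction with the Euler field gives an exact sequence
\[
0 \to \Omega^p_Z(m) \to (\Omega^p_{\widetilde X})_m \to \Omega^{p-1}_Z(m) \to 0,
\]
which is split, as a sequence of sheaves of vector spaces, by $\frac{1}{m}d$. This construction works for any line bundle and commutes with pullback. Hence it applies to a hyperresolution of an arbitrary $Z$. Descent for the blow-up square now replaces the weight zero part by the cohomology of a point.
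\end{proof}

For an integer $j$, put
\[
B_j(Z) := \bigoplus_{q \geq 1,\ m \geq 1} H^q\big(Z,\DDB^{q+j}_Z(m)\big).
\]

\begin{corollary} \label{cor:cone}
Assume that the restriction maps
\begin{equation} \label{eq:surj}
H^0\big(\bP^M,\Omega^p_{\bP^M}(m)\big) \to H^0\big(Z,\DDB^p_Z(m)\big)
\end{equation}
are surjective for $p \in \{0,1\}$ and all $m \geq 1$. Then
\[
T_n(R) \cong B_n(Z) \oplus B_{n-1}(Z) \quad \text{ for every } n \leq 1.
\]
\end{corollary}
\begin{proof}
The map $R \to H^0(X,\DDB^0_X)$ is injective since $R$ is reduced, and it is surjective by assumption. By the proof of Lemma \ref{lem:cone}, the group $H^0(X,\DDB^1_X)$ is spanned by the groups $H^0(Z,\DDB^1_Z(m))$ and $dH^0(Z,\DDB^0_Z(m))$. The first come from polynomial $1$-forms killed by the Euler field, and the second from differentials of polynomials. Thus $\Omega^1_R \to H^0(X,\DDB^1_X)$ is surjective. It follows that $T_n(R)=\bigoplus_{q \geq 1} H^q(X,\DDB^{q+n}_X)$ for $n \leq 1$, and Lemma \ref{lem:cone} applies.
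\end{proof}

\begin{remark} \label{rem:hypersurface}
The assumption of Corollary \ref{cor:cone} holds if $Z=V(f)$ is a hypersurface of dimension at least two with $\DDB^0_Z \cong \cO_Z$ and $\DDB^1_Z \cong \Omega^1_Z$. This is clear for $p=0$. Since $H^1(Z,\cO_Z(j))=0$ for all $j$, the conormal and Euler sequences show that a section of $\Omega^1_Z(m)$ is represented by a polynomial form $\eta$ whose contraction with the Euler field is $hf$ for some $h$. Then $\eta-\frac{h}{\deg f}\,df$ is a lift to $\bP^M$.
\end{remark}

\section{Proof of the main theorem}

In this section we work over $\bQ$. For a projective variety $A$ with a given line bundle $\cO_A(1)$ and a closed subvariety $B$, consider the bigraded vector space
\[
H_m(A,B) := \bigoplus_{p,q} H^q\big(A,\DDB^p_{A,B}(m)\big).
\]
We omit $B$ when it is empty. By Corollaries \ref{cor:variables} and \ref{cor:cone}, we need a variety whose higher cohomology in positive twists lies far from the diagonal $p=q$. The building block is a canonical curve that is a union of lines. The Gaussian maps of such curves were studied in \cite{CHM88}.

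\begin{setting} \label{setting:curve}
Embed $\bP^1 \times \bP^1$, with coordinates $([a:b],[u:v])$, in $\bP^3$ by
\[
[x:y:z:w]=[au:av:bu:bv].
\]
Let $Y$ be the union of the six lines given by $ab(a-b)uv(u-v)=0$. This is a nodal curve, and it is the complete intersection of $xw-yz$ and $xw(x-y-z+w)$. Let $Y_0 \subseteq Y$ be the set of the four coordinate points of $\bP^3$.
\end{setting}

\begin{lemma} \label{lem:curve}
In Setting \ref{setting:curve}, the following hold.
\begin{enumerate}
\item We have $H_1(\bP^3,Y_0)=0$, while $H_1(Y,Y_0)$ is one-dimensional and lies in bidegree $(p,q)=(0,1)$.
\item For $m \geq 2$, both $H_m(\bP^3,Y_0)$ and $H_m(Y,Y_0)$ are concentrated in $q=0$, and the restriction map from the first to the second is surjective.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider first $p=0$. The two complexes are the ideal sheaves of $Y_0$ in $\bP^3$ and in $Y$. Since $Y$ is a complete intersection of type $(2,3)$, both maps
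\[
H^0\big(\bP^3,\cO(m)\big) \to H^0\big(Y,\cO_Y(m)\big) \to H^0\big(Y_0,\cO_{Y_0}(m)\big)
\]
are surjective for $m \geq 1$ and bijective for $m=1$. Moreover, $\omega_Y \cong \cO_Y(1)$, so $H^1(Y,\cO_Y(m))$ is one-dimensional for $m=1$ and zero for $m \geq 2$. This proves the lemma for $p=0$.

For $p \geq 1$, the set $Y_0$ plays no role. By Bott's formula, $\Omega^p_{\bP^3}(m)$ has no higher cohomology for $m \geq 1$ and no sections for $m=1$. On $Y$, we have $\DDB^p_Y=0$ for $p \geq 2$ and
\[
\DDB^1_Y(m) \cong \bigoplus_L \Omega^1_L(m) \cong \bigoplus_L \cO_L(m-2),
\]
where $L$ runs over the six lines. This sheaf has no higher cohomology for $m \geq 1$ and no sections for $m=1$.

It remains to lift its sections to $\bP^3$. The module of twisted sections is generated in degree two, so we may take $m=2$. For a linear form $\ell$ in $u$ and $v$, we have
\begin{equation} \label{eq:gauss}
(a\ell)\,d(b\ell)-(b\ell)\,d(a\ell)=\ell^2(a\,db-b\,da).
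\end{equation}
Hence $g(u,v)(a\,db-b\,da)$ lifts to $\bP^3$ for every quadratic form $g$. This form vanishes on the three lines on which $[a:b]$ is constant. Its restrictions to the other three lines can be prescribed arbitrarily, because three points of $\bP^1$ impose independent conditions on $g$. Exchanging the two rulings finishes the proof.
\end{proof}

Taking products moves the class in Lemma \ref{lem:curve}(1) into high degree. We work relative to $Y_0$ so that no classes appear in the intermediate degrees. Fix $s \geq 1$, give $P := (\bP^3)^s$ its Segre embedding in $\bP^M$, and set
\[
W := \{(y_1,\ldots,y_s) \in P \mid y_i \in Y_0 \text{ for some } i\}, \qquad Z_s := Y^s \cup W.
\]

\begin{proposition} \label{prop:key}
The variety $Z=Z_s$ satisfies the assumption of Corollary \ref{cor:cone}. Furthermore, $B_{-s}(Z) \cong \bQ$ and $B_j(Z)=0$ for $j \neq -s$.
\end{proposition}
\begin{proof}
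By facts (3) and (4) of Section 2, the restriction $H_m(P,W) \to H_m(Z,W)$ is identified with
\[
H_m(\bP^3,Y_0)^{\otimes s} \to H_m(Y,Y_0)^{\otimes s}.
\]
We combine Lemma \ref{lem:curve} with the exact triangles
\[
\DDB^p_{P,Z} \to \DDB^p_{P,W} \to \DDB^p_{Z,W} \xrightarrow{+1}.
\]
For $m \geq 2$, we find that $H_m(P,Z)$ is concentrated in $q=0$. For $m=1$, we find that it is one-dimensional and lies in bidegree $(0,s+1)$.

By Bott's formula, $H_m(P)$ is concentrated in $q=0$ for $m \geq 1$. Therefore
\[
H^q\big(Z,\DDB^p_Z(m)\big) \cong H^{q+1}\big(P,\DDB^p_{P,Z}(m)\big) \quad \text{ for } q,m \geq 1,
\]
which gives the assertion about $B_j(Z)$.

As $s+1 \geq 2$, the groups $H^1(P,\DDB^p_{P,Z}(m))$ vanish, so every section of $\DDB^p_Z(m)$ lifts to $P$. We are left with lifting sections of $\Omega^p_P(m)$ to $\bP^M$ for $p \leq 1$. This is clear for $p=0$. For $p=1$, there are no sections if $m=1$. If $m \geq 2$, then by the K\"unneth formula the sections are spanned by the forms
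\[
g\,\ell^2(a\,db-b\,da).
\]
Here $a$ and $b$ are linear forms on one factor of $P$, the element $\ell$ is a product of one linear form on each of the other factors, and $g \in H^0(P,\cO_P(m-2))$. Since $a\ell$ and $b\ell$ are linear forms on $\bP^M$, these forms lift by the identity (\ref{eq:gauss}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $s := r+1-n \geq 1$, and let $R$ be the homogeneous coordinate ring of $Z_s$. By Corollary \ref{cor:cone} and Proposition \ref{prop:key}, for $j \leq 1$ we have
\[
T_j(R) \neq 0 \quad \text{ if and only if } \quad j \in \{-s,\, 1-s\}.
\]
Since $1-s=n-r$, the assertion follows from Corollary \ref{cor:variables}. When $n=r=1$, we have $Z_1=Y$, which gives the ring in the statement.
\end{proof}

\begin{remark} \label{rem:matrices}
Take $n=1$. The homomorphism $R \to R[t]$ sending a homogeneous element $g$ to $t^{\deg g}g$ specialises to the identity at $t=1$ and to the augmentation at $t=0$. As $NK_1(R)=0$, it follows that $K_1(R)=\bQ^\times$. The units of every polynomial ring over $R$ are constant. Hence $SK_1(R[t_1,\ldots,t_j])$ vanishes for $j=r$ and is nonzero for $j=r+1$.
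\end{remark}

\begin{remark} \label{rem:K2}
If finite generation is dropped, the implication also fails for $K_2$. Gabber constructed a non-reduced $\bQ$-algebra $A$ with $\Omega^1_A=0$ that is a filtered colimit of finite-dimensional local algebras (see \cite{MS21}). For a finite-dimensional algebra, $T_2=\Omega^1$ and $T_1$ is the nilradical. Passing to the colimit gives $NK_2(A)=0$ and $NK_1(A) \neq 0$, so $NK_2(A[t]) \neq 0$ by Theorem \ref{thm:CHWW}.
\end{remark}

\section{Proof of the theorem on the Segre cubic}

Let $S := \bQ[x_1,\ldots,x_6]/(\sum x_i)$ and $f := \sum x_i^3$, and let $Z=V(f) \subseteq \bP^4$. The Jacobian ideal of $f$ is
\[
J=(x_i^2-x_j^2 \mid 1 \leq i<j \leq 6) \subseteq S.
\]
The singular points of $Z$ are the ten points obtained by permuting the coordinates of $[1:1:1:-1:-1:-1]$, and they are ordinary double points. The special feature of $Z$ that we need is the following.

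\begin{lemma} \label{lem:saturated}
The ideal $J$ is saturated.
\end{lemma}
\begin{proof}
Put $A := S/J$ and $u := x_1^2$. Then $A/uA$ is the cokernel of multiplication by $\sum x_i$ on
\[
\bQ[x_1,\ldots,x_6]/(x_1^2,\ldots,x_6^2) \cong (\bQ^2)^{\otimes 6}.
\]
This is the raising operator for the diagonal action of $\mathfrak{sl}_2$. Its corank is the number of irreducible summands, which equals the dimension $\binom{6}{3}=20$ of the zero weight space. Hence $A$ is generated by $20$ elements as a $\bQ[u]$-module. On the other hand, $\Spec A$ contains ten lines, each of degree two over $\Spec \bQ[u]$, so $A$ has rank at least $20$. Thus $A$ is free over $\bQ[u]$, and $u$ is a non-zero divisor on $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:segre}]
We use repeatedly that $\omega_Z \cong \cO_Z(-2)$ and that $H^1(Z,\cO_Z(j))=H^2(Z,\cO_Z(j))=0$ for all $j$. The cubic $Z$ is projectively normal with rational singularities, and $\cO_Z(j)$ has no higher cohomology for $j \geq 0$. Hence $R$ is a normal domain with rational singularities.

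A three-dimensional ordinary double point is toric, so $\DDB^p_Z$ is the reflexive hull $\Omega^{[p]}_Z$ of $\Omega^p_Z$ by \cite[V.4]{GNPP88}. Since the singular locus has codimension three, $\Omega^1_Z$ is reflexive (see \cite[Proposition 2.3]{MW26}). By Remark \ref{rem:hypersurface}, Corollary \ref{cor:cone} applies. In view of Corollary \ref{cor:variables}, it is enough to show that $B_1(Z)=B_0(Z)=0$ and $B_{-1}(Z) \neq 0$. The groups with $p+q>3$ vanish, so this follows from
\begin{equation} \label{eq:segregoal}
H^1\big(\Omega^1_Z(m)\big)=H^1\big(\Omega^{[2]}_Z(m)\big)=0 \ \text{ for } m \geq 1, \qquad H^2\big(\Omega^1_Z(1)\big) \neq 0.
\end{equation}

The Euler sequence gives $H^1(\Omega^1_{\bP^4}(m)|_Z)=0$ for $m \geq 1$ and $H^3(\Omega^1_{\bP^4}(1)|_Z)=0$. From the conormal sequence
\[
0 \to \cO_Z(m-3) \xrightarrow{df} \Omega^1_{\bP^4}(m)|_Z \to \Omega^1_Z(m) \to 0,
\]
we get the first vanishing in (\ref{eq:segregoal}) and a surjection $H^2(\Omega^1_Z(1)) \to H^3(\omega_Z) \cong \bQ$.

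Finally, $\Omega^{[2]}_Z \cong \mathcal T_Z(-2)$, where the tangent sheaf $\mathcal T_Z$ sits in the exact sequence
\[
0 \to \mathcal T_Z \to \mathcal T_{\bP^4}|_Z \to J \cdot \cO_Z(3) \to 0.
\]
By the Euler sequence, $H^1(\mathcal T_{\bP^4}(j)|_Z)=0$ for all $j$, and every section of $\mathcal T_{\bP^4}(j)|_Z$ is given by a polynomial vector field. As $f \in J$, we conclude that
\[
H^1\big(\Omega^{[2]}_Z(m)\big) \cong (J^{\rm sat}/J)_{m+1},
\]
which is zero by Lemma \ref{lem:saturated}.
\end{proof}

\section{Proof of the theorem on isolated singularities}

The modules $T^p_n$ are supported on the singular locus and commute with \'etale localisation. Their vanishing can also be tested after extending scalars to $\bC$, provided that forms are then taken relative to $\bC$. We may therefore work in the following situation. For $p>n$, the lengths of the modules $T^p_n$ are the Du Bois invariants of \cite{Ste97}.

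\begin{setting} \label{setting:isolated}
Let $V$ be a smooth complex affine variety of dimension $N=d+1$, with \'etale coordinates $x_1,\ldots,x_N$. Let $X=V(f)$ be a hypersurface with a single singular point $x$. We write $T_n$ for the corresponding module, $J \subseteq \cO_X$ for the ideal generated by the partial derivatives $f_1,\ldots,f_N$, and $\tau>0$ for the length of $\cO_X/J$. We put $S := \cO_{V,x}$ and $A := S/(f_1,\ldots,f_N)$.
\end{setting}

The $f_i$ form a regular sequence in $S$. Consequently, the complex $(\Omega^\bullet_V|_X, df \wedge)$ has cohomology only in degrees $d$ and $d+1$. The two groups are the kernel and the cokernel of multiplication by $f$ on $A$, and both have length $\tau$. The truncation
\[
\Lambda^p := \big[\cO_X \to \Omega^1_V|_X \to \cdots \to \Omega^p_V|_X\big],
\]
placed in degrees $-p,\ldots,0$, represents $\bigwedge^p L_X$. For $p \leq d$, it is a resolution of $\Omega^p_X$ (see \cite[Lemma 2.2]{MW26}).

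\subsection{A characterisation of ordinary double points}
The next lemma uses the method of free summands of conormal modules from \cite{Vas67,Iye01}. See \cite{ZZ26} for related results on the annihilator of $f$ in $A$.

\begin{lemma} \label{lem:node}
Assume that in every relation $\sum a_if_i=0$ in $\cO_{X,x}$, all the $a_i$ belong to $J$. Then $x$ is an ordinary double point.
\end{lemma}
\begin{proof}
Let $J_0 := (f_1,\ldots,f_N) \subseteq S$, let $I := J_0+(f)$, and let $\rho \colon A \to Q := S/I$ be the quotient map. By assumption, there are $S$-linear maps $I \to Q$ with $f_j \mapsto \delta_{ij}$ and $f \mapsto 0$. They define classes $\theta_i \in \Ext^1_S(Q,Q)$. Similarly, the maps $J_0 \to A$ with $f_j \mapsto \delta_{ij}$ define classes $\eta_i \in \Ext^1_S(A,A)$. We have $\theta_i\rho=\rho\eta_i$, and so
\[
\theta_1 \cdots \theta_N\, \rho = \rho\, \eta_1 \cdots \eta_N \quad \text{ in } \Ext^N_S(A,Q) \cong Q.
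\]
The $\eta_i$ act on the Koszul resolution of $A$ by contraction, hence the right-hand side is a generator. Thus $\rho^* \colon \Ext^N_S(Q,Q) \to \Ext^N_S(A,Q)$ is surjective.

As $S$ has global dimension $N$, this map is obtained by tensoring $\Ext^N_S(Q,S) \to \Ext^N_S(A,S)$ with $Q$. The latter map is therefore surjective by Nakayama's lemma. It is the Matlis dual of $\rho$, so $\rho$ is injective; that is, $f \in J_0$.

Write $f=\sum a_if_i$. The assumption gives $a_i \in I=J_0$, so $f=\sum b_{ik}f_if_k$ for a symmetric matrix $(b_{ik})$. Differentiating, we obtain
\[
f_j \equiv 2\sum_{i,k} \frac{\partial f_i}{\partial x_j}\, b_{ik} f_k \pmod{J_0^2}.
\]
Since the $f_k$ form a basis of the $A$-module $J_0/J_0^2$, the Hessian matrix of $f$ is invertible.
\end{proof}

\begin{lemma} \label{lem:quadric}
Assume that $x$ is an ordinary double point.
\begin{enumerate}
\item If $d$ is odd, then $T_n=0$ for all $n \leq 1$.
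\item If $2 \leq n \leq d$ and $n \equiv d \pmod 2$, then $T_n \neq 0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $X$ is the cone over a smooth quadric $Z$ of dimension $d-1$. By \cite[Section 4]{Sno86}, for $q,m \geq 1$ we have
\[
H^q\big(Z,\Omega^p_Z(m)\big) \neq 0 \quad \text{ if and only if } \quad p+q=d-1 \text{ and } m=p-q.
\]
If $d$ is odd, this gives $B_j(Z)=0$ for $j \leq 1$. The maps (\ref{eq:surj}) are surjective, by Remark \ref{rem:hypersurface} for $d \geq 3$ and trivially for $d=1$. Hence (1) follows from Corollary \ref{cor:cone}.

For (2), write $n=d-2c$. If $c \geq 1$, then $T_n$ contains $H^c(Z,\Omega^{d-1-c}_Z(n-1)) \neq 0$ by Lemma \ref{lem:cone}. If $c=0$, then $X$ has rational singularities, so $\DDB^d_X \cong \omega_X$ and $T^d_d=\omega_X/J\omega_X \neq 0$.
\end{proof}

\subsection{The Hodge filtration}
Assume that $d \geq 2$. Let $\bD := R\mathcal{H}om_{\cO_V}(-,\omega_V)[1]$. By local duality, $H^i_x(\bD K)$ is the Matlis dual $\cH^{d-i}(K)^\vee_x$ of $\cH^{d-i}(K)_x$.

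The $\mathcal D_V$-module $\cN := \cO_V[1/f]/\cO_V$ carries a Hodge filtration $F_\bullet$. It is contained in the pole order filtration $P_j := \cO_V \cdot f^{-j-1}/\cO_V$, and the two agree away from $x$. Let $\cL \subseteq \cN$ be the intersection cohomology module of $X$, with the filtration induced by $F_\bullet$. For $0 \leq j \leq d$, we denote by
\[
\Kos_j(\cN) := \big[\Omega^{N-j}_V \otimes \Gr^F_0 \cN \to \cdots \to \Omega^N_V \otimes \Gr^F_j \cN\big]
\]
the graded piece of the de Rham complex, placed in degrees $0,\ldots,j$. We define $\Kos_j(\cL)$ in the same way, and $\Kos_j(P)$ by using the pole order filtration. We have $\Gr^P_i \cN \cong \cO_X$ for $i \geq 0$, and the differentials of $\Kos_j(P)$ are nonzero multiples of $df \wedge$. Therefore
\[
\bD \Kos_j(P) \cong \Lambda^j \cong \Omega^j_X.
\]
Finally, let $\mathfrak a_j \subseteq \cO_X$ be the image of $\Gr^F_j \cL \to \Gr^P_j \cN \cong \cO_X$.

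We need the following facts.
\begin{enumerate}
\setlength\itemsep{0.3em}
\item[(a)] $\bD \Kos_p(\cN) \cong \DDB^p_X$ (see \cite[Section 2]{MOPW23}).
\item[(b)] If $p \geq d/2$, then $F_p\cN \neq P_p$ at $x$ (see \cite[Theorem A]{MP19}).
\item[(c)] $\bD \Kos_j(\cL) \cong \Kos_{d-j}(\cL)$, and $\Kos_0(\cL) = \mathfrak a_0\omega_X$ is the subsheaf $\DDB^d_X$ of $\omega_X$ (see \cite[Sections 4 and 8]{KS21}).
\item[(d)] $f \cdot F_j\cL \subseteq F_{j-1}\cL$, as $\cL$ is supported on $X$ (see \cite[Lemme 3.2.6]{Sai88}). Hence $\mathfrak a_j \subseteq \mathfrak a_{j-1}$ for $j \geq 1$.
\item[(e)] $\cH^j(\Kos_j(\cL))$ is a quotient of $\cH^j(\DDB^{d-j}_X)$.
\end{enumerate}
To see (e), recall that $\DDB^{d-j}_X[j]$ is a graded piece of the de Rham complex of the mixed Hodge module $\bQ^H_X[d]$ (see \cite{Sai00}). This module surjects onto the intersection cohomology module, and the graded de Rham complex of the kernel lies in non-positive degrees.

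There are two cases, according to the parity of $d-n$. When $n \leq d-3$, the first of the next two propositions also follows from the single-degree criterion of Musta\c{t}\u{a} and Witaszek \cite[Theorem 3.11]{MW26}.

\begin{proposition} \label{prop:odd}
If $d \geq 2$ and $n=d-1-2c \geq 1$ for an integer $c \geq 0$, then $T_n \neq 0$.
\end{proposition}
\begin{proof}
Set $p := d-1-c$, so that $p-n=c$ and $p \geq d/2$. The cone $C$ of $\Kos_p(\cN) \to \Kos_p(P)$ is supported at $x$. By (b), the image of $\Gr^F_p\cN \to \Gr^P_p\cN \cong \cO_X$ lies in the ideal of $x$. So does $J$, and therefore $\cH^p(C) \neq 0$. Dualising and using (a), we obtain a map
\[
\psi \colon \Omega^p_X \to \DDB^p_X
\]
which is an isomorphism away from $x$ and satisfies $\cH^c({\rm Cone}(\psi)) \cong \cH^p(C)^\vee \neq 0$. If $c \geq 1$, this says that $T^p_n \neq 0$.

Suppose that $c=0$ and $T^p_n=0$, so that the canonical map $\Omega^{d-1}_X \to \cH^0(\DDB^{d-1}_X)$ is surjective. The resolution $\Lambda^{d-1}$ shows that $\Omega^{d-1}_X$ has positive depth at $x$. It is thus torsion-free, and the canonical map is an isomorphism. We may then view $\cH^0(\psi)$ as an endomorphism of $\Omega^{d-1}_X$ that is invertible away from $x$. Since $X$ is normal of dimension at least two, its characteristic polynomial has coefficients in $\cO_X$ and an invertible constant term. By the Cayley--Hamilton theorem, $\cH^0(\psi)$ is invertible. This contradicts $\cH^0({\rm Cone}(\psi)) \neq 0$.
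\end{proof}

\begin{proposition} \label{prop:even}
If $d \geq 2$, $n=d-2c \geq 1$ for an integer $c \geq 0$, and $T_n=0$, then $x$ is an ordinary double point.
\end{proposition}
\begin{proof}
If $c \geq 1$, then $\cH^c(\DDB^{d-c}_X)=0$, and (e) gives
\begin{equation} \label{eq:topvan}
\cH^c(\Kos_c(\cL))=0.
\end{equation}
In other words, the last differential of $\Kos_c(\cL)$ is surjective, which implies $\mathfrak a_c \subseteq J$. If $c=0$, then $\Omega^d_X \to \DDB^d_X$ is surjective, and so $\mathfrak a_0=J$ by (c). Set $q := d-1-c$. We have $q \geq 1$, and also $q \geq c$ because $n \geq 1$. In both cases, (d) gives
\begin{equation} \label{eq:aq}
\mathfrak a_q \subseteq \mathfrak a_c \subseteq J.
\end{equation}

We claim that the natural map
\[
\phi \colon \cH^q(\Kos_{q+1}(\cL)) \to \cH^q(\Kos_{q+1}(P))
\]
is surjective. The cone $C$ of $\Kos_{q+1}(\cL) \to \Kos_{q+1}(P)$ is supported at $x$. The complex $\Kos_{q+1}(P)$ consists of free $\cO_X$-modules in non-negative degrees, so its local cohomology at $x$ vanishes in degrees less than $d$. By (c), we get injections
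\begin{equation} \label{eq:inject}
\cH^i(C) \hookrightarrow H^{i+1}_x(\Kos_{q+1}(\cL)) \cong \cH^{d-1-i}(\Kos_c(\cL))^\vee_x \quad \text{ for } i<d.
\end{equation}

\noindent \textbf{Case A: $c \geq 1$}. Taking $i=q$ and using (\ref{eq:topvan}), we get $\cH^q(C)=0$. Hence $\phi$ is surjective.\\[-0.5em]

\noindent \textbf{Case B: $c=0$}. Here $q=d-1$. Taking $i=d-2$ in (\ref{eq:inject}), we get $\cH^{q-1}(C)=0$, so $\phi$ is injective. By (c), its source is isomorphic to
\[
\mathcal{E}xt^{d-1}_{\cO_X}(J,\cO_X) \cong \mathcal{E}xt^d_{\cO_X}(\cO_X/J,\cO_X),
\]
which has length $\tau$. Its target is $\cH^d(\Omega^\bullet_V|_X, df \wedge)$, which also has length $\tau$. This proves the claim.\\[-0.5em]

Now, the target of $\phi$ is the module of relations $\sum a_if_i=0$ in $\cO_X$ modulo the Koszul relations. By the claim, every relation is the sum of a Koszul relation and a relation with all $a_i \in \mathfrak a_q$. By (\ref{eq:aq}), all of its coefficients lie in $J$, and Lemma \ref{lem:node} applies.
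\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:isolated}]
We work in Setting \ref{setting:isolated}. By Theorem \ref{thm:CHWW}, Corollary \ref{cor:variables}, and Lemma \ref{lem:quadric}(1), it is enough to prove the following: if $n \geq 1$ and $T_n=0$, then $n=1$, $d$ is odd, and $x$ is an ordinary double point.

Suppose first that $n>d$. Choose $p$ such that $i := 2p-n+1$ is $d$ or $d+1$; then $i \leq p \leq n-1$. Let $M := \cH^i(\Omega^\bullet_V|_X, df \wedge)$, a nonzero module of finite length. If $p<n-1$, then $i<p$ and $T^p_n=\cH^{i-p}(\Lambda^p)=M$. If $p=n-1$, then $i=p$ and $M \subseteq \Omega^p_X$. In this case $M \subseteq T^p_n$: for $d \geq 1$ this holds because $\cH^0(\DDB^p_X)$ is torsion-free, while for $d=0$ either $p=0$ and $M$ is the nilradical, or $p=1$ and $\DDB^p_X=0$. Thus $T_n \neq 0$ whenever $n>d$.

We may therefore assume that $1 \leq n \leq d$. If $d=1$, then $n=1$, and $\Omega^1_X$ surjects onto the sheaf of $1$-forms on the normalisation. Evaluating at the points over $x$, we see that the branches of $X$ are smooth with linearly independent tangents. Hence $x$ is a node.

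If $d \geq 2$, then $n \equiv d \pmod 2$ by Proposition \ref{prop:odd}, and $x$ is an ordinary double point by Proposition \ref{prop:even}. Lemma \ref{lem:quadric}(2) now forces $n=1$, and so $d$ is odd.
\end{proof}

\end{document}
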